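# Optimal estimation of the relative risk from interval-censored data with covariate measurement error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a proportional hazards model with relative risk $f_\beta(Z)$ and unspecified baseline. The bounded covariate $Z$ has an unknown density and is observed with Gaussian error. Failures are detected at $K$ scheduled visits. For entire relative risks of finite order and every sequence $K=K_n$, we show that the minimax rate for $\beta$ is $n^{-(1+o(1))(K+1)/(2K+d_n)}$. Here $d_n=d$ for a polynomial of degree $d\ge2$, and $d_n=\log\log n/\log\log\log n$ for the Cox model. Thus no fixed schedule allows a polynomial rate for the Cox coefficient, however small the error variance. The lower bound holds even with a known baseline and an analytic covariate density. A first estimator, based on moments, attains the optimal exponent. A second estimator shows that in the Cox model a single visit at a random time restores $\sqrt n$-consistency and asymptotic normality.

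*Keywords:* errors in variables, interval censoring, Cox model, minimax rate, Hermite–Padé approximation.

*MSC:* Primary 62N02, 62C20; Secondary 62G20, 41A21.

## 1. Introduction

Let the hazard of a failure time $T$, given a covariate $Z$, be
$$\eta(t)f_{\beta^0}(Z).\tag{1.1}$$
The relative risk belongs to a parametric family normalized by $f_\beta(0)=1$, and the baseline $\eta$ is unspecified. The covariate has an unknown density $g$ and is seen only through
$$U=Z+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2),\tag{1.2}$$
where $\varepsilon$ is independent of $(Z,T)$ and $\sigma>0$ is known.

In many cohorts $T$ is not recorded either. An infection or a change of disease stage is found at an examination, and recorded times are often grouped. We ask how accurately $\beta^0$ can then be estimated without a model for $g$, and how the answer depends on the relative risk and on the visits.

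### 1.1. Earlier results and ideas

With exact failure times, the bias caused by (1.2) in the Cox model $f_\beta(z)=e^{\beta z}$ was described by Prentice (1982). It can be removed at the rate $\sqrt n$ without knowledge of $g$; see Nakamura (1992), Kong and Gu (1999), and Huang and Wang (2000).

Martin-Magniette and Taupin (2006), whose paper is our starting point, treat general relative risks with a parametric baseline. They deconvolve a weighted least squares criterion, in the spirit of Taupin (2001) and Butucea and Taupin (2008). They obtain upper bounds and sufficient conditions for the parametric rate. These conditions cover the Cox model and polynomial relative risks. They give no lower bounds, and they suggest that smoothness of $g$ could improve the rates.

With an exactly measured covariate, grouping or interval censoring leaves the rate $\sqrt n$ intact (Prentice and Gloeckler 1978; Huang 1996). Less is known when both difficulties are present. Song and Ma (2008), Wen, Huang and Chen (2011), and Mandal, Wang and Sinha (2019) fit a model for the covariate law. Boe, Tinker and Shaw (2020) use an approximate calibration. Wen and Chen (2014) leave $g$ free, but their conditional score is specific to proportional odds. Tsiatis and Ma (2004) give a general construction that requires a suitable solution of an integral equation. We know of no optimal rate for (1.1)–(1.2) under interval censoring.

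We use several existing ideas. Polynomials in $Z$ have unbiased estimators built from Hermite polynomials (Stefanski 1989). Fitting and matching such moments are established methods for Gaussian mixtures (Cai and Low 2011; Wu and Yang 2020). Eliminating a mixing law through linear relations among conditional probabilities is the principle of functional differencing (Bonhomme 2012). Our relations are only approximate: they are Hermite–Padé forms, as in Mahler (1968). Controlling such forms by a Wronskian goes back to Cartan (1933) and to the Siegel–Shidlovskii method (Shidlovskii 1989). We prove the quantitative version that we need.

### 1.2. Our results

We attach to the relative risk an effective degree $d_n$, determined by its growth in the complex plane. Theorem 3.1 shows that the minimax exponent with $K$ scheduled visits is
$$\kappa_n=\frac{K+1}{2K+d_n}.\tag{1.3}$$
The number of visits may depend on $n$ in any way.

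For the Cox model with $K$ fixed, the optimal rate is
$$\exp\Big\{-(K+1+o(1))\,\frac{\log n\,\log\log\log n}{\log\log n}\Big\}.$$
So the classical $\sqrt n$ corrections have no counterpart for grouped data. A polynomial rate becomes possible exactly when $K$ reaches the order $\log\log n/\log\log\log n$.

Theorem 4.1 shows that the loss comes from the schedule. One visit per subject suffices for the rate $\sqrt n$ if its time is drawn independently from a continuous density.

Section 2 states the assumptions. Sections 3 and 4 study the two estimators. Examples and comments follow in Sections 5 and 6. Section 7 contains the proofs, and the Appendix contains the estimates from complex analysis.

## 2. Model, assumptions and notations

**Notations.** For an entire function $h$, put $\|h\|_t=\max_{|z|\le t}|h(z)|$, the maximum being over complex $z$. The function has finite order if $\log\|h\|_t=O(t^{\omega})$ for some $\omega$. We write $L=\log n$, and $\log_2,\log_3$ for iterated logarithms.

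**Model assumptions.** Visits take place at times $0=\tau_0<\tau_1<\dots<\tau_K$, where $K=K_n\ge1$. We observe $n$ independent copies of $(U,Y_0,\dots,Y_K)$, with $Y_j=\mathbf 1\{T>\tau_j\}$. Put $\Lambda_j=\int_0^{\tau_j}\eta$ and $\theta=(\beta,\Lambda_1,\dots,\Lambda_K)$. Then
$$\mathbb P(Y_j=1\mid Z=z)=E_j(z):=\exp\{-\Lambda_jf_\beta(z)\},\qquad E_0=1.$$
Fix constants $0<\underline g<1/2$, $0<a\le b$ and $A\ge2$.

**(A1)** The density $g$ belongs to the set $\mathcal G$ of densities on $[-1,1]$ with $g\ge\underline g$.

**(A2)** For $1\le j\le K$, we have $a/K\le\Lambda_j-\Lambda_{j-1}\le b/K$.

For fixed $K$, (A2) only confines the increments to a compact subset of $(0,\infty)$. For growing $K$, it holds for regular visits over a fixed period when $\eta$ is bounded above and away from zero.

**Identifiability and growth assumptions.** The parameter $\beta$ ranges over a compact set $\mathbb B\subset\mathbb R^p$ with nonempty interior.

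**(A3)** Each $f_\beta$ is entire and positive on $[-1,1]$, with $f_\beta(0)=1$. Moreover $\max_{[-1,1]}|f_\beta-f_{\beta'}|\ge|\beta-\beta'|/A$.

**(A4)** There is an entire function $F$ of finite order, which is not affine, such that for all $t\ge A$ and $\beta,\beta'\in\mathbb B$,
$$\|F\|_{t/A}\le\|f_\beta\|_t\le\|F\|_{At},\qquad \|f_\beta-f_{\beta'}\|_t\le|\beta-\beta'|\,\|F\|_{At}.$$

Assumption (A4) says that the members of the family grow at comparable speeds. Let $\Theta$ be the set of $\theta$ with $\beta\in\mathbb B$ that satisfy (A2). For large $x$, define $r_F(x)$ by $\|F\|_{r_F(x)}=x$. The *effective degree* is
$$d_n=\frac{\log L}{\log r_F(L)}.$$

## 3. Construction and study of the first estimator: scheduled visits

### 3.1. Construction

Let $\bar K=\log L/\sqrt{\log\log L}$. If $K>\bar K$, keep only every $\lceil K/\bar K\rceil$-th visit and apply what follows to the reduced schedule. Set
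$$k_-=\frac{L}{(\log L)^4},\qquad r=\frac{r_F(k_-)}{2A},\qquad k_*=\frac{L}{\log L+2K\log r}.$$

Let $H_i$ be the monic orthogonal polynomials of $\mathcal N(0,\sigma^2)$, so that $\mathbb E H_i(z+\varepsilon)=z^i$. Let $\widehat\mu_{ij}$ be the sample mean of $H_i(U)Y_j$. When $Z$ has law $G$, its expectation is
$$\mu_{ij}(\theta,G)=\int z^iE_j(z)\,dG(z).$$
Define
$$S_{n,1}(\theta,G)=\max_{0\le j\le K}\ \max_{0\le i<k_*}r^{-i}\,|\widehat\mu_{ij}-\mu_{ij}(\theta,G)|.$$
Minimize this criterion over $\theta\in\Theta$ and all probability measures $G$ on $[-1,1]$. A measurable minimizer exists by compactness and continuity. Its $\beta$-component is the estimator $\widehat\beta_1$.

### 3.2. Asymptotic properties and optimality

**Theorem 3.1.** *Assume (A1)–(A4). Let $K=K_n\ge1$ be any sequence, and let $\kappa_n$ be given by (1.3).*

**1)** *The estimator satisfies*
$$\sup_{\theta^0\in\Theta,\ g\in\mathcal G}\big(\mathbb E|\widehat\beta_1-\beta^0|^2\big)^{1/2}\le n^{-(1-o(1))\kappa_n}.$$

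**2)** *Fix $\alpha>0$, an interior point $\beta^0$ of $\mathbb B$, and a density $g^0$ on $[-1,1]$ with $\inf g^0>\underline g$. Take any baseline satisfying (A2). For large $n$, there are $\beta_n\in\mathbb B$ and polynomials $h_n$ such that:*

- *$|\beta_n-\beta^0|\ge n^{-(1+\alpha)\kappa_n}$;*
- *$g^0+h_n\in\mathcal G$, and $h_n\to0$ uniformly on compact subsets of $\mathbb C$;*
- *with this baseline, the total variation distance between the laws of the sample under $(\beta^0,g^0)$ and $(\beta_n,g^0+h_n)$ tends to zero.*

**3)** *Consequently, with the infimum taken over all estimators,*
$$\varphi_n:=\inf_{\widetilde\beta}\ \sup_{\theta^0\in\Theta,\ g\in\mathcal G}\big(\mathbb E|\widetilde\beta-\beta^0|^2\big)^{1/2}=n^{-(1+o(1))\kappa_n}.$$

Part 2 applies around the uniform density. Hence the exponent is not improved by knowing the baseline, or by restricting $g$ to a Hölder or analytic ball on $[-1,1]$ around that density.

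| Relative risk | $d_n$ | Equivalent of $\log(1/\varphi_n)$ for fixed $K$ |
|---|---|---|
| polynomial of degree $d\ge2$ | $d$ | $\dfrac{K+1}{2K+d}\log n$ |
| $e^{\beta z}$ | $\dfrac{\log_2n}{\log_3n}$ | $(K+1)\dfrac{\log n\,\log_3n}{\log_2n}$ |
| exponential of a polynomial of degree $d$ | $d\,\dfrac{\log_2n}{\log_3n}$ | $\dfrac{K+1}{d}\,\dfrac{\log n\,\log_3n}{\log_2n}$ |

*Table 1. Minimax rates with $K$ scheduled visits.*

### 3.3. Consequence: the number of visits required

**Corollary 3.2.** *Assume (A1)–(A4).*

**1)** *For fixed $K$, we have $\varphi_n=O(n^{-c})$ for some $c>0$ if and only if the relative risks are polynomials.*

**2)** *If they are not polynomials and $K/d_n\to x\in[0,\infty]$, then $\varphi_n=n^{-x/(1+2x)+o(1)}$. The exponent is read as $1/2$ when $x=\infty$.*

**3)** *Suppose failure times are observed exactly on a fixed period, on which $\eta$ lies between two known positive constants. Then the rate $n^{-1/2+o(1)}$ is attainable.*

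Indeed, $d_n\to\infty$ exactly when $F$ is not a polynomial. For part 3, group the times into $\lfloor\bar K\rfloor$ equal intervals.

## 4. Construction and study of the second estimator: one random visit

### 4.1. Construction

Let $f_\beta(z)=e^{\beta z}$, with $\beta$ in a compact interval $\mathbb B$. Each subject is examined once, at a time $V$ independent of $(Z,T,\varepsilon)$. We observe $n$ copies of $(V,Y,U)$, where $Y=\mathbf 1\{T>V\}$. Write $\Lambda(v)=\int_0^v\eta$.

**(A5)** On some nondegenerate compact interval $\mathcal I$, the function $\Lambda$ is finite, and both $\eta$ and the density $f_V$ of $V$ are continuous and positive.

Put
$$\xi_\beta=Ye^{\beta U-\sigma^2\beta^2/2}\,(1,\ U-\sigma^2\beta)\in\mathbb R^2.$$
Its conditional mean given $V=v$ is
$$B_\beta(v)=\mathbb E\big[(1,Z)\,e^{\beta Z}\exp\{-\Lambda(v)e^{\beta^0Z}\}\big].$$
Thus $B_0'=-\eta B_{\beta^0}$. With the notation $x\wedge y=x_1y_2-x_2y_1$, this gives the equation $B_{\beta^0}\wedge B_0'=0$, in which $\eta$ no longer appears explicitly.

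Choose a nonzero $C^1$ weight $\omega\ge0$ with compact support in the interior of $\mathcal I$. Divide $\mathcal I$ into cells of length $\ell$ with midpoints $v_j$, where
$$n\ell^3\to\infty,\qquad n\ell^4\to0.$$
Let $\widehat B_{\beta,j}$ be the mean of $\xi_\beta$ over the subjects examined in cell $j$, or zero if the cell is empty. Let $\widehat\beta_2$ minimize $|S_{n,2}|$ over $\mathbb B$, where
$$S_{n,2}(\beta)=\frac12\sum_j\omega(v_j)\,\widehat B_{\beta,j}\wedge\big(\widehat B_{0,j+1}-\widehat B_{0,j-1}\big).$$

### 4.2. Asymptotic properties

Define $\Psi(\beta)=\int\omega\,B_\beta\wedge B_0'$ and
$$\Gamma=\frac{\omega(V)\,(\xi_{\beta^0}-B_{\beta^0}(V))\wedge B_0'(V)-(\omega B_{\beta^0})'(V)\wedge(\xi_0-B_0(V))}{f_V(V)},$$
with $\Gamma=0$ when $V\notin\mathcal I$.

**Theorem 4.1.** *Under (A1) and (A5), $\sqrt n(\widehat\beta_2-\beta^0)$ is bounded in probability, uniformly in $\beta^0\in\mathbb B$ and $g\in\mathcal G$. If $\beta^0$ is interior, then $\Psi'(\beta^0)>0$ and*
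$$\sqrt n(\widehat\beta_2-\beta^0)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N\big(0,\ \mathbb E\Gamma^2/\Psi'(\beta^0)^2\big).$$

No derivative of $\eta$, $f_V$ or $g$ is required.

## 5. Examples

In each example, $\mathbb B$ is chosen so that $f_\beta>0$ on $[-1,1]$.

**Example 1. Exponential relative risk (Cox model).** If $0\notin\mathbb B$, then (A3) and (A4) hold with $F(z)=e^z$. Here $r_F(L)=\log L$. The rate is $n^{-1/2+o(1)}$ if and only if $K\log_3n/\log_2n\to\infty$.

**Example 2. Polynomial relative risk.** Let $f_\beta(z)=1+\sum_{j=1}^d\beta_jz^j$, with $d\ge2$ and $\beta_d\neq0$ on $\mathbb B$. Take $F(z)=z^d$. For a cubic, the optimal exponents with one, two and three visits are $2/5$, $3/7$ and $4/9$. For a quadratic, the exponent is always $1/2$.

**Example 3. Log-polynomial relative risk.** Let $f_\beta(z)=\exp(\sum_{j=1}^d\beta_jz^j)$, with $\beta_d\ne0$ on $\mathbb B$. Take $F(z)=\exp(z^d)$. This gives the last line of Table 1. Corollary 3.2 gives a nearly parametric rate from exact times for every $d$.

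**Example 4. Excess relative risk.** The affine family $f_\beta(z)=1+\beta z$ is excluded by (A4), and it is easier. Indeed,
$$\mathbb E\big[Y_Ke^{\gamma U-\sigma^2\gamma^2/2}(1,U-\sigma^2\gamma)\big]=e^{-\Lambda_K}\,\mathbb E\big[(1,Z)e^{(\gamma-\Lambda_K\beta)Z}\big].$$
The ratio of the second coordinate to the first has a positive derivative in $\gamma$. It equals $\mathbb EU$ at $\gamma=\Lambda_K\beta$, and the first coordinate then equals $e^{-\Lambda_K}$. The ordinary method of moments is therefore $\sqrt n$-consistent with one scheduled visit.

## 6. Comment on the exponent and on the assumptions

The following count explains (1.3). Polynomials $w_0,\dots,w_K$ of degree less than $k$ have $(K+1)k$ coefficients. So $\sum_jw_jE_j$ can vanish at the origin to about that order. Its size on $[-1,1]$ is then about $r^{-(K+1)k}$, which bounds the bias due to the unknown $g$. Estimating its integral costs about $(\sqrt k/r)^k/\sqrt n$. The two terms balance near $k=k_*$.

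The proofs must show that no better cancellation exists, and that the cancellation does not also remove the dependence on $\beta$. Both facts follow from Lemma 8.2. A least squares argument enters only to give a preliminary bound.

Theorem 3.1 determines $\log\varphi_n$ to first order, and does not identify the remaining factor. It concerns Gaussian errors, a bounded covariate and entire relative risks. Follow-up is assumed complete up to $\tau_K$. Independent dropout can only discard information, so it preserves the lower bound.

## 7. Proofs

The letters $c,C$ denote positive constants depending only on the fixed ingredients of the model. All statements are for $n$ large. Unmarked integrals in $z$ are over $[-1,1]$.

### 7.1. Preliminaries

Lemma 8.1 gives
$$\log r\ge c\log\log L,\qquad r^2\le Ck_-,\qquad \log r\sim(\log L)/d_n.\tag{7.1}$$
In particular $d_n=o(\bar K)$.

Suppose first that $K>\bar K$. The reduced schedule has between $\bar K/2-1$ and $\bar K$ visits, and it satisfies (A2) with $a/2$ in place of $a$. The exponents of both schedules tend to $1/2$. Thus part 1 of Theorem 3.1 follows from the case $K\le\bar K$.

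For part 2 in this case, take $h_n=0$ and $|\beta_n-\beta^0|=n^{-(1+\alpha)\kappa_n}=o(n^{-1/2})$. Given $Z$, the $Y_j$ are distributed as $\mathbf 1\{X>\Lambda_j\}$, with $X$ exponential of rate $f_\beta(Z)$. The Kullback divergence between the samples is therefore at most $Cn|\beta_n-\beta^0|^2\to0$.

From now on, and in the Appendix, $K\le\bar K$. With $N_*=(K+1)k_*$, we have
$$N_*\log r\sim\kappa_nL,\qquad (L/r^2)^{k_*}=n\,r^{-2N_*},\qquad \frac{L}{2(\log L)^2}\le k_*\le\frac L{\log L}.\tag{7.2}$$

For an integer $k\in[k_-,L]$, put
$$N=(K+1)k,\qquad m=\lceil k/(\log\log L)^{1/4}\rceil=o(k).$$
We write $x\lesssim y$ when $x\le r^{o(N)}y$, uniformly in $K$, $k$, the parameters and the polynomials involved. Since $r\to\infty$, we have $C^N\lesssim1$.

For an entire function $h=\sum_lh_lz^l$, define
$$\langle h\rangle=\sum_l|h_l|r^l,\qquad \langle h\rangle_M=\sum_{l<M}|h_l|r^l.$$
Both quantities are submultiplicative, and $\|h\|_r\le\langle h\rangle\le2\|h\|_{2r}$. If $h$ vanishes to order $M$ at $0$, then $\|h\|_1\le r^{-M}\langle h\rangle$. By (A4),
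$$\langle f_\beta\rangle\le2k_-,\qquad\langle E_j^{\pm1}\rangle\le C^{k_-}.\tag{7.3}$$

Let $J\subset\{0,\dots,K\}$, and let $w=(w_j)_{j\in J}$ be real polynomials of degree less than $k$. For a real vector $x$, put
$$\langle w\rangle=\max_j\langle w_j\rangle,\qquad R_x=R_x(w)=\sum_{j\in J}x_jw_jE_j.$$
The vector of ones is denoted by $\mathbf 1$. The vectors $x^\nu$ below have entries bounded by $C$.

**Lemma 7.1.** *Let $s\le3$, let $I\subset J$ have $s$ elements, and let $M_1+\dots+M_s\ge|J|k+m$. If $\langle w\rangle\le1$, then*
$$\big|\det(x_j^\nu)_{\nu\le s,\,j\in I}\big|\prod_{j\in I}\langle w_j\rangle\lesssim\xi:=\max_{\nu\le s}\langle R_{x^\nu}\rangle_{M_\nu}.$$

*Proof.* We may assume that no $w_j$ is zero. Indeed, a zero with index in $I$ makes the claim trivial, and the other zeros can be deleted from $J$.

Let $W$ be the Wronskian of $(w_jE_j)_{j\in J}$, and put $M=|J|k+m-3K$. Up to sign, $\det(x_j^\nu)\,W$ is the Wronskian of $R_{x^1},\dots,R_{x^s}$ and $(w_jE_j)_{j\in J\setminus I}$.

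Split each $R_{x^\nu}$ into its Taylor polynomial of degree less than $M_\nu$ and a remainder, and expand by multilinearity. The term containing only remainders vanishes to order at least $\sum_\nu(M_\nu-K)\ge M$. Every other term contains a Taylor polynomial of norm at most $\xi$.

For $i\le K$ we have $\langle h^{(i)}\rangle_M\le(M+K)^K\langle h\rangle$. Since $K^2\log L=o(N)$, (7.3) gives
$$|\det(x_j^\nu)|\,\langle W\rangle_M\le C^N\xi\prod_{j\in J\setminus I}\langle w_j\rangle.$$
Lemma 8.2 states that $\prod_{j\in J}\langle w_j\rangle\lesssim\langle W\rangle_M$. The claim follows. $\square$

Fix $\alpha\in(0,1/30)$. Call $J_0\subset J$ *large in $J$* if $|J\setminus J_0|\le3\alpha(K+1)$. For $0<\lambda\le1$, call $(x^1,\dots,x^s)$ *$\lambda$-free on $J$* if every large subset of $J$ carries an $s\times s$ minor of modulus at least $\lambda$.

**Lemma 7.2.** *Let $|J|\ge(1-3\alpha)(K+1)$ and $s\in\{2,3\}$. Suppose that $x^1=\mathbf 1$ and that $(x^1,\dots,x^s)$ is $\lambda$-free on $J$. Let $h_1,\dots,h_s$ be entire, real on $\mathbb R$, with $\langle h_\nu\rangle\lesssim1$. Then there are $w$ and a real polynomial $q$, with $\deg q\le m$ and $\langle q\rangle=1$, such that*
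$$\langle w\rangle\lesssim\lambda^{-1},\qquad\|R_{\mathbf 1}-qh_1\|_1\lesssim\lambda^{-1}r^{-(1-5\alpha)N},\qquad\|R_{x^\nu}-qh_\nu\|_1\lesssim\lambda^{-1}r^{-\alpha N}\quad(\nu\ge2).$$

*Proof.* Put $M_\nu=\lceil\alpha N\rceil$ for $\nu\ge2$, and choose $M_1$ so that $\sum_\nu M_\nu=|J|k+m$. Then $M_1\ge(1-5\alpha)N$. We first show that every $w$ satisfies
$$\lambda\langle w\rangle\lesssim\xi=\max_\nu\langle R_{x^\nu}\rangle_{M_\nu}.\tag{7.4}$$

Normalize $\langle w\rangle=1$. Let $Q=r^{o(N)}$ exceed $2$, the sum $\sum_j\langle E_j\rangle$, and the factor implicit in Lemma 7.1. Put $J_0=\{j:\langle w_j\rangle\ge Q^{-3}\}$.

If $J_0$ is large in $J$, Lemma 7.1 gives $\lambda Q^{-9}\le Q\xi$. Otherwise $|J_0|k+m\le M_1$. We then apply Lemma 7.1 on $J_0$, with $s=1$ and an index where $\langle w_j\rangle=1$. This gives $1\le Q(\xi+Q^{-2})$, so $\xi\ge1/(2Q)$. Both cases yield (7.4).

Now require each $R_{x^\nu}-qh_\nu$ to vanish to order $M_\nu$ at $0$. These are $|J|k+m$ homogeneous real linear equations in the $|J|k+m+1$ coefficients of $(w,q)$. Take a nonzero solution. By (7.4), $\lambda\langle w\rangle\lesssim\langle q\rangle$, so $q\ne0$. Normalize $\langle q\rangle=1$. The orders of vanishing and (7.3) give the bounds on the unit disc. $\square$

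### 7.2. Proof of Theorem 3.1: the upper bound

Let $(\theta^0,g)$ be the true parameter, with survival functions $E_j^0$. Let $(\theta,G)$ be any candidate, with survival functions $E_j$. Put
$$\delta=\max\Big\{|\beta-\beta^0|,\ \max_j|\Lambda_j-\Lambda_j^0|\Big\},\qquad\rho=\max_{j\le K,\ i<k_*}r^{-i}|\mu_{ij}(\theta,G)-\mu_{ij}(\theta^0,g)|.$$
We prove the deterministic inequality
$$\delta\le r^{8\alpha N_*}(\rho+r^{-N_*}).\tag{7.5}$$
We may assume $\delta>0$.

**Step 1: a preliminary bound.** Taylor expansion shows that, for every entire $h$ and every $j$,
$$\Big|\int hE_j^0g-\int hE_j\,dG\Big|\le\langle h\rangle(\rho+2r^{-k_*}).$$
Let $D_j=E_j^0-E_j$. Apply this inequality to $h=D_j$ with index $j$, and to $h=D_jE_j$ with index $0$. Subtracting gives
$$\int D_j^2g\le C^{k_-}(\rho+r^{-k_*}).$$

On $[-1,1]$ we have $|D_j|\ge c|\Lambda_j^0f_{\beta^0}-\Lambda_jf_\beta|$. Evaluation at $0$ controls $|\Lambda_j^0-\Lambda_j|$. Then (A3), used with $j=K$, controls $|\beta-\beta^0|$. Hence $\max_j\max_{[-1,1]}|D_j|\ge c\delta$. The $D_j$ are uniformly Lipschitz on $[-1,1]$ and $g\ge\underline g$, so
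$$\delta^3\le C^{k_-}(\rho+r^{-k_*}).\tag{7.6}$$

**Step 2: a bound at each degree.** We show that, for every integer $k\in[k_-,(1-\alpha)k_*]$,
$$\delta\le r^{\alpha N}\big(r^{-(1-5\alpha)N}+\rho+\delta^2\big).\tag{7.7}$$

Put $\phi=(f_{\beta^0}-f_\beta)/\delta$ and $u_j=(\Lambda_j^0-\Lambda_j)/\delta$, and write $\Lambda=(\Lambda_0,\dots,\Lambda_K)$. On $[-1,1]$,
$$E_j^0=E_j\{1-\delta(\Lambda_j\phi+u_jf_{\beta^0})\}+O(\delta^2).$$
Set $\dot R=\phi R_\Lambda+f_{\beta^0}R_u$. If $\deg q\le m$ and $\langle q\rangle=1$, the polynomials $qw_j$ have degree less than $k_*$. The definition of $\rho$ then gives
$$\delta\,\Big|\int q\dot R\,g\Big|\le2\|R_{\mathbf 1}\|_1+C(K+1)\langle w\rangle(\rho+\delta^2).\tag{7.8}$$

Let $\lambda=r^{-\alpha N/2}$. We construct $w$, $q$ and a function $S$ such that
$$\langle w\rangle\lesssim\lambda^{-1},\qquad\|R_{\mathbf 1}\|_1\lesssim\lambda^{-1}r^{-(1-5\alpha)N},\qquad\|\dot R-qS\|_1\lesssim\lambda.\tag{7.9}$$
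The function $S$ will not change sign on $[-1,1]$, and it will satisfy $|S|\ge c$ on a subinterval of length $c$.

*First case: $(\mathbf 1,\Lambda,u)$ is $\lambda$-free on $\{0,\dots,K\}$.* Apply Lemma 7.2 with targets $(0,0,1)$. Then (7.9) holds with $S=f_{\beta^0}$.

*Second case: it is not.* There is then a set $J$, with $|J|\ge(1-3\alpha)(K+1)$, on which all $3\times3$ minors have modulus less than $\lambda$. The extreme indices of any large subset of $J$ differ by at least $K-6\alpha(K+1)\ge K/2$. By (A2), $(\mathbf 1,\Lambda)$ is therefore $c$-free on $J$.

Choose $x,y\in\mathbb R$ so that $v_j=u_j-x-y\Lambda_j$ vanishes at the two extreme indices of $J$. Then $|x|+|y|\le C$. The bound on the minors gives $|v_j|\le C\lambda$ for $j\in J$. With $\psi=\phi+yf_{\beta^0}$, we have
$$\dot R=\psi R_\Lambda+f_{\beta^0}R_v+xf_{\beta^0}R_{\mathbf 1}.$$

Observe that $y=\psi(0)$ and $x=-v_0$. So $\max_{[-1,1]}|\phi|$ and $\max_j|u_j|$ are both at most $C(\max_{[-1,1]}|\psi|+\max_j|v_j|)$. By (A3) and the definition of $\delta$, one of them is at least $1/A$. Hence one of the following situations occurs.

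- We have $\max_{[-1,1]}|\psi|\ge c$. By (A4), $\psi$ is uniformly Lipschitz on $[-1,1]$ and $\langle\psi\rangle\le Ck_-$. Apply Lemma 7.2 to $(\mathbf 1,\Lambda)$ on $J$, with targets $(0,\psi)$. Then (7.9) holds with $S=\psi^2$.
- We have $|v_l|\ge c$ for some $l$, necessarily outside $J$. Apply Lemma 7.2 to $(\mathbf 1,\Lambda)$ on $J$, with targets $(-E_l,-\Lambda_lE_l)$, and append the component $w_l=q$. Then (7.9) holds with $S=v_lf_{\beta^0}E_l$.

In every case, let $\mathcal J$ be the subinterval on which $|S|\ge c$. Expanding $q$ in the Legendre polynomials of $\mathcal J$ gives
$$1=\langle q\rangle\le(Cr)^m\Big(\int_{\mathcal J}q^2\Big)^{1/2}.$$
As $m=o(N)$, it follows that $|\int q^2Sg|\gtrsim1$. By (7.9), also $|\int q\dot Rg|\gtrsim1$. Substitution in (7.8) proves (7.7).

**Step 3: iteration.** If $\rho>r^{-\alpha N_*}$, then (7.5) holds because $\delta\le C$. Otherwise (7.6) gives $\delta\le r^{-\alpha k_*/4}$.

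Let $k_1$ be the largest integer not exceeding $(1-\alpha)k_*$ such that $r^{-(K+1)k_1}\ge\rho$. Then $k_1\ge\lfloor\alpha k_*\rfloor\ge k_-$. For $k_-\le k\le k_1$, (7.7) yields the implication
$$\delta\le\tfrac12r^{-\alpha N}\quad\Longrightarrow\quad\delta\le4r^{-(1-6\alpha)N}.$$
The premise holds at $k=\lceil k_-\rceil$, because $(K+1)k_-=o(k_*)$. The conclusion at $k$ implies the premise at $k+1$. So the conclusion holds at $k_1$. By maximality,
$$r^{-(K+1)k_1}\le r^{K+1}\max\{\rho,\ r^{-(1-\alpha)N_*}\},$$
and (7.5) follows.

**Step 4: the stochastic error.** We have $H_i(z+\varepsilon)=\sum_l\binom ilz^{i-l}H_l(\varepsilon)$ and $\mathbb EH_l(\varepsilon)^2=\sigma^{2l}l!$. Hence $\mathbb EH_i(U)^2\le(1+\sigma)^{2i}i!$. Using $i!\le L^i$, $r^2\le L$ and (7.2), we obtain
$$\mathbb E\,S_{n,1}(\theta^0,g)^2\le\frac{K+1}n\sum_{i<k_*}\frac{(1+\sigma)^{2i}\,i!}{r^{2i}}\le C^{N_*}r^{-2N_*}.$$
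At the minimizer, $\rho\le2S_{n,1}(\theta^0,g)$. Thus (7.5) gives
$$\big(\mathbb E|\widehat\beta_1-\beta^0|^2\big)^{1/2}\le r^{-(1-9\alpha)N_*}.$$
The estimator does not depend on $\alpha$, which is arbitrarily small. Part 1 follows from (7.2). $\square$

### 7.3. Proof of Theorem 3.1: the lower bound

Take $k=\lceil(1+\alpha)k_*\rceil$, and put
$$M=N+m,\qquad M'=\lceil(1+\alpha)N\rceil,\qquad\delta=r^{-(1+2\alpha)N}.$$
Choose $\beta_n\in\mathbb B$ with $|\beta_n-\beta^0|=\delta$. Let $E_j$ and $E_j^0$ correspond to $\beta_n$ and $\beta^0$, with the same baseline. We take $J=\{0,\dots,K\}$ and write $R=R_{\mathbf 1}(w)$.

**Step 1: Legendre coefficients.** Let $P_l$ be the orthonormal Legendre polynomials on $[-1,1]$. The absolute values of the coefficients of $P_l$ sum to at most $4^l$. By orthogonality, every entire $h$ satisfies
$$\Big|\int hP_l\Big|\le2r^{-l}\langle h\rangle.\tag{7.10}$$
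The Legendre series of $R$ therefore converges uniformly on the unit disc. Since $\langle P_l\rangle_M\le4^lr^{\min(l,M)}$, Lemma 7.1 with $s=1$ gives
$$\langle w\rangle\lesssim\langle R\rangle_M\lesssim\max_{l<M'}r^l\Big|\int RP_l\Big|+r^{M-M'}\langle w\rangle.$$
The last term is $\lesssim r^{-\alpha N}\langle w\rangle$ and can be absorbed. Hence
$$\langle w\rangle\lesssim\max_{l<M'}r^l\Big|\int RP_l\Big|.\tag{7.11}$$

**Step 2: matching moments.** The linear form
$$\mathcal L(w)=\sum_j\int w_j(E_j^0-E_j)g^0$$
satisfies $|\mathcal L(w)|\le C(K+1)\delta\langle w\rangle$. By (7.11) and the Hahn–Banach theorem in finite dimension, there are real numbers $c_l$ such that
$$\mathcal L(w)=\int Rh_n\ \text{ for all }w,\qquad h_n=\sum_{l<M'}c_lP_l,\qquad\sum_l|c_l|r^{-l}\lesssim\delta.$$
For each fixed $t\ge1$, it follows that
$$\|h_n\|_t\le(4tr)^{M'}\sum_l|c_l|r^{-l}\lesssim r^{-\alpha N},$$
which tends to zero. Put
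$$e_{ij}=\int z^iE_j(g^0+h_n)-\int z^iE_j^0g^0.$$
By construction, $e_{ij}=0$ for $i<k$ and all $j$. The case $i=j=0$ gives $\int h_n=0$, so $g^0+h_n\in\mathcal G$. By (7.3) and (7.10), we also have $|e_{ij}|\lesssim\delta r^i$, uniformly in $i$ and $j$.

**Step 3: distance between the laws.** An observation amounts to $U$ and the last index $j$ with $Y_j=1$. Set $E_{K+1}^0=0$. Under $(\beta^0,g^0)$, the density of an observation is
$$\pi_j^0(u)=\int f_\varepsilon(u-z)\,(E_j^0-E_{j+1}^0)(z)\,g^0(z)\,dz\ge\frac cKf_\varepsilon(u),$$
where $f_\varepsilon$ is the density of $\varepsilon$. The inequality uses (A1), (A2) and $\int e^{uz/\sigma^2}dz\ge2$.

We now use the expansion
$$f_\varepsilon(u-z)=f_\varepsilon(u)\sum_i\frac{H_i(u)z^i}{\sigma^{2i}i!}.$$
By orthogonality of the $H_i$, the chi-square divergence for one observation satisfies
$$\chi^2\le CK\sum_{j=0}^K\sum_{i\ge k}\frac{e_{ij}^2}{\sigma^{2i}i!}\lesssim\delta^2e^{r^2/\sigma^2}\frac{(r/\sigma)^{2k}}{k!}\lesssim\frac{\delta^2r^{2k}}{k!}.$$
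The last step uses $r^2\le Ck$. Since $\log k!\sim k\log L$,
$$\log\chi^2\le-(1-o(1))\,k\,(\log L+2K\log r)\le-(1+\alpha-o(1))L.$$
Thus $n\chi^2\to0$, and the total variation distance between the samples tends to zero.

Finally, (7.2) gives $\log(1/\delta)\sim(1+\alpha)(1+2\alpha)\kappa_nL$. Since $\alpha$ is arbitrarily small, this proves part 2. Part 3 follows from parts 1 and 2 and Le Cam's two-point inequality, because $\kappa_nL\to\infty$. $\square$

### 7.4. Proof of Theorem 4.1

**The limiting equation.** Write $B_\beta=B_\beta^{(1)}\cdot(1,\bar z_\beta)$, where $B_\beta^{(1)}\ge c$ is the first coordinate. The function $\bar z_\beta$ is the mean of a tilted version of $g$. Its derivative in $\beta$ is the corresponding variance, which is at least $c$ by (A1). Since
$$\Psi(\beta)=\int\omega\eta\,B^{(1)}_\beta B^{(1)}_{\beta^0}\,(\bar z_\beta-\bar z_{\beta^0}),$$
we obtain $\Psi(\beta^0)=0$, $\Psi'(\beta^0)>0$ and $|\Psi(\beta)|\ge c|\beta-\beta^0|$.

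**Decomposition.** We condition on the visit times. By Bernstein's inequality, the following holds uniformly in $j$, with probability tending to one: cell $j$ contains $n\ell f_V(v_j)(1+o(1))$ visits, and their mean time is $v_j+o(\ell)$. We work on this event.

Write $B_\beta(v)=\mathsf B_\beta(\Lambda(v))$. The function $\mathsf B_\beta$ has bounded derivatives of each fixed order, and $\mathsf B_0'=-\mathsf B_{\beta^0}$. Let $\lambda_j$ be the mean of $\Lambda(V)$ in cell $j$. Then $\lambda_j=\Lambda(v_j)+o(\ell)$. The conditional mean of $\widehat B_{\beta,j}$ is
$$\bar B_{\beta,j}=\mathsf B_\beta(\lambda_j)+O(\ell^2).\tag{7.12}$$
The errors $e_{\beta,j}=\widehat B_{\beta,j}-\bar B_{\beta,j}$ are centered and independent across cells, with second moments $O(1/(n\ell))$.

Put $\omega_j=\omega(v_j)$ and $\nabla x_j=(x_{j+1}-x_{j-1})/2$. Summation by parts gives $S_{n,2}=T_0+T_1+T_2$, where
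$$T_0=\sum_j\omega_j\bar B_{\beta,j}\wedge\nabla\bar B_{0,j},\qquad T_2=\sum_j\omega_je_{\beta,j}\wedge\nabla e_{0,j},$$
$$T_1=\sum_j\big\{\omega_je_{\beta,j}\wedge\nabla\bar B_{0,j}-\nabla(\omega\bar B_\beta)_j\wedge e_{0,j}\big\}.$$
Uniformly in $j$,
$$\nabla\bar B_{0,j}=\ell B_0'(v_j)+o(\ell),\qquad\nabla(\omega\bar B_\beta)_j=\ell(\omega B_\beta)'(v_j)+o(\ell).$$
Hence $T_0\to\Psi(\beta)$ and $\mathbb ET_1^2=O(1/n)$. Comparing the coefficients of the individual centered observations also gives
$$T_1(\beta^0)=\frac1n\sum_{i=1}^n\Gamma_i+o_P(n^{-1/2}).$$

The sum $T_2$ has $O(1/\ell)$ terms. Each is centered, since its two factors come from different cells, and each has variance $O((n\ell)^{-2})$. Terms whose indices differ by more than two are independent. Thus $\mathbb ET_2^2=O(n^{-2}\ell^{-3})=o(1/n)$.

**Study of the bias.** By (7.12), replacing each $\bar B$ by the corresponding $\mathsf B(\lambda_j)$ changes $T_0(\beta^0)$ by $O(\ell^2)$. For the second factor this uses summation by parts. With $D_j=\lambda_{j+1}-\lambda_j=O(\ell)$, Taylor's formula gives
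$$\nabla\mathsf B_0(\lambda_j)=\mathsf B_0'(\lambda_j)\nabla\lambda_j+\tfrac14\mathsf B_0''(\lambda_j)(D_j^2-D_{j-1}^2)+O(\ell^3).$$
The first term contributes nothing, because $\mathsf B_{\beta^0}\wedge\mathsf B_0'=0$. The second contributes $O(\ell^2)$ by summation by parts, since $\omega_j(\mathsf B_{\beta^0}\wedge\mathsf B_0'')(\lambda_j)$ has increments $O(\ell)$. Therefore $T_0(\beta^0)=O(\ell^2)=o(n^{-1/2})$, and
$$S_{n,2}(\beta^0)=\frac1n\sum_{i=1}^n\Gamma_i+o_P(n^{-1/2}).\tag{7.13}$$

**Conclusion.** The same decomposition applies to the first two derivatives in $\beta$. They converge to $\Psi'$ and $\Psi''$ in conditional mean square, uniformly in $\beta$. Sobolev's inequality on $\mathbb B$ then gives $\sup_{\mathbb B}|S_{n,2}'-\Psi'|=o_P(1)$. Hence
$$(c-o_P(1))\,|\widehat\beta_2-\beta^0|\le|S_{n,2}(\widehat\beta_2)-S_{n,2}(\beta^0)|\le2|S_{n,2}(\beta^0)|.$$
All bounds are uniform in $\beta^0$ and $g$, which proves the first assertion.

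If $\beta^0$ is interior, $S_{n,2}$ changes sign near $\beta^0$ with probability tending to one. On that event $S_{n,2}(\widehat\beta_2)=0$. The mean value theorem, (7.13) and the central limit theorem complete the proof. $\square$

## 8. Appendix

We keep the notation of Section 7.1 and write $f=f_\beta$.

**Lemma 8.1.** *The relations (7.1) hold. Moreover, uniformly in $\beta$:*

*(i) for fixed $\gamma>0$ and $r_1=r^{1+\gamma}$, we have $r_1\|f'\|_{r_1/2}\ge L^{1+\gamma/2}$;*

*(ii) there is $c_1>0$ such that $\log\|f'\|_t\le L^{1/8}$ for all $t\le r^2L^{c_1}$.*

*Proof.* Since $F$ is not affine and has finite order, $ct^2\le\|F\|_t\le\exp(t^{C})$ for large $t$. This gives the two inequalities in (7.1).

By Hadamard's three circles theorem, $\Phi(x)=\log\|F\|_{e^x}$ is convex. Hence
$$\Phi(yx)-\Phi(0)\ge y\{\Phi(x)-\Phi(0)\}\qquad(x>0,\ y\ge1).$$
Take $x=\log r_F(k_-)$ and note that $\log k_-\sim\log L$. It follows that $\log r_F(L)\sim\log r_F(k_-)$, which completes (7.1). It also follows that
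$$\|f\|_{r_1/2}\ge\|F\|_{r_1/(2A)}\ge L^{1+\gamma-o(1)}.$$
As $\|f\|_t\le1+t\|f'\|_t$, this proves (i).

If $F$ is a polynomial, the left side of (ii) is $O(\log L)$. Otherwise $r=L^{o(1)}$, and (ii) follows for small $c_1$ from finite order and Cauchy's inequality. $\square$

**Lemma 8.2 (zero estimate).** *Let $J\subset\{0,\dots,K\}$ be nonempty, and let $w_j$, $j\in J$, be nonzero polynomials of degree less than $k$. The Wronskian $W$ of $(w_jE_j)_{j\in J}$ satisfies*
$$\prod_{j\in J}\langle w_j\rangle\lesssim\langle W\rangle_{|J|k+m-3K}.$$

*Proof.* Fix $\gamma\in(0,1/2)$ and put
$$r_1=r^{1+\gamma},\qquad\Pi=\prod_{j\in J}\|w_j\|_{r_1},\qquad\Delta=W\Big/\prod_{j\in J}E_j.$$
The function $\Delta$ is entire.

**Step 1: there is a point $z_0$ with $|z_0|\le r_1$ and $|\Delta(z_0)|\ge C^{-N}\Pi$.**

Let $\zeta$ run over the zeros of $\prod_jw_j$, with multiplicity. There are at most $N$ of them. For $t$ uniform on $[r_1/2,r_1]$, put $d_\zeta=\big|t-|\zeta|\big|$. Then
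$$\mathbb E\log\frac{r_1+|\zeta|}{d_\zeta}\le C,\qquad\mathbb E\min\Big\{N^2,\frac{r_1}{d_\zeta}\Big\}\le C\log N,\qquad\mathbb P\Big(d_\zeta\le\frac{r_1}{N^2}\Big)\le\frac4{N^2}.$$
The logarithm here is nonnegative. By Markov's inequality, there is a radius $t$ such that every point of the circle $|z|=t$ satisfies
$$\prod_j|w_j(z)|\ge C^{-N}\Pi,\qquad\sum_\zeta\frac1{|z-\zeta|}\le\frac{CN\log N}{r_1}.\tag{8.1}$$

Choose $z_0$ on this circle with $|f'(z_0)|=\|f'\|_t=:\mu$. By Lemma 8.1(i), $r_1\mu\ge L^{1+\gamma/2}$. Since $r\le\sqrt L$, this gives $\mu\ge\sqrt L$.

The three circles theorem, applied between $t$ and $2t$, and Lemma 8.1(ii) give
$$\log\|f'\|_{t+L^{-1/4}}-\log\mu\le CL^{-1/4}L^{1/8}.$$
By Cauchy's inequality, $|f''|\le4\mu L^{1/4}$ on the disc $|z-z_0|\le L^{-1/4}/2$. For complex $y$ with $|y|\le K$, put $z=z_0+y/f'(z_0)$. The bound on $f''$ and (8.1) give
$$f(z)-f(z_0)=y+O(K^2L^{-1/4}),\qquad \frac{w_j(z)}{w_j(z_0)}=1+O\Big(\frac{KN\log N}{r_1\mu}\Big).$$
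Therefore
$$\phi_j(y):=\frac{(w_jE_j)(z)}{(w_jE_j)(z_0)}=e^{-\Lambda_jy}\{1+O(L^{-\gamma/3})\}.$$
Cauchy's inequality on $|y|=K$ now yields
$$|\phi_j^{(i)}(0)-(-\Lambda_j)^i|\le C^KL^{-\gamma/3}\qquad(0\le i\le K).\tag{8.2}$$

Let $\mathsf V=((-\Lambda_j)^i)_{0\le i<|J|,\,j\in J}$ be the Vandermonde matrix. By (A2),
$$\prod_{l\in J\setminus\{j\}}|\Lambda_j-\Lambda_l|\ge\min(a,1)^K\,\frac{j!\,(K-j)!}{K^K}\ge C^{-K}.$$
Lagrange's interpolation formula gives $\|\mathsf V^{-1}\|\le C^K$. Also $|\det\mathsf V|\ge C^{-K^2}\ge C^{-N}$. Since $K=o(\log L)$, we have $C^K=L^{o(1)}$. So (8.2) implies $|\det(\phi_j^{(i)}(0))|\ge|\det\mathsf V|/2$. Finally,
$$\Delta(z_0)=f'(z_0)^{\binom{|J|}2}\,\det\big(\phi_j^{(i)}(0)\big)\prod_jw_j(z_0).$$
Together with (8.1) and $\mu\ge1$, this proves the claim.

**Step 2: growth of $\Delta$.** Let $r_1\le t\le2r_1L^{c_1}$ and $|z|\le t$. By Lemma 8.1(ii), $f$ differs from $f(z)$ by at most $1$ on the disc of radius $\exp(-L^{1/8})$ about $z$. Cauchy's inequality on this disc gives, for $i\le K$,
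$$\frac{|(w_jE_j)^{(i)}(z)|}{|E_j(z)|}\le K!\,\exp(KL^{1/8}+b)\,\|w_j\|_{t+1}.$$
As $\deg w_j<k$, we have $\|w_j\|_{t+1}\le(2t/r_1)^k\|w_j\|_{r_1}$. Expanding the determinant and using $K^2L^{1/8}=o(N)$, we obtain
$$\|\Delta\|_t\le C^N(t/r_1)^{|J|k}\,\Pi.\tag{8.3}$$

**Step 3: counting zeros.** Let $\zeta_1,\dots,\zeta_\nu$ be the zeros of $\Delta$ in $|z-z_0|\le4r_1$, with multiplicity. Apply Jensen's formula on the circle of radius $r_1L^{c_1}$ about $z_0$. By Step 1 and (8.3),
$$\nu\log(L^{c_1}/4)\le CN+|J|k\log L^{c_1}.$$
Hence $\nu\le|J|k+CN/\log L$. Both $N/\log L$ and $K$ are $o(m)$, so
$$\nu<M:=|J|k+m-3K.$$

**Step 4: conclusion.** Factor $\Delta=\Xi\,\Omega$, where
$$\Xi(z)=\prod_{i=1}^\nu\frac{z-\zeta_i}{r_1}.$$
On the circle $|z-z_0|=5r_1$ we have $|\Xi|\ge1$. By (8.3) and the maximum principle, $|\Omega|\le C^N\Pi$ inside this circle. Since $|\Xi(z_0)|\le4^\nu$, Step 1 gives $|\Omega(z_0)|\ge C^{-N}\Pi$.

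The function $\log(C^N\Pi/|\Omega|)$ is thus nonnegative and harmonic on $|z-z_0|<4r_1$, and it is $O(N)$ at the center. By Harnack's inequality it is $O(N)$ on $|z-z_0|\le2r_1$. This disc contains $|z|\le2r$, so $\langle1/\Omega\rangle\le C^N/\Pi$.

Now $\Xi=W\,\Omega^{-1}\prod_jE_j^{-1}$ is a polynomial of degree $\nu<M$, with leading coefficient $r_1^{-\nu}$. By submultiplicativity and (7.3),
$$r^{-\gamma\nu}\le\langle\Xi\rangle_M\le C^N\langle W\rangle_M/\Pi.$$
We also have $\nu\le2N$ and $\prod_j\langle w_j\rangle\le2^{K+1}\Pi$. Therefore
$$\prod_j\langle w_j\rangle\le C^Nr^{2\gamma N}\langle W\rangle_M.$$
This holds for every fixed $\gamma\in(0,1/2)$ and all large $n$, which proves the lemma. $\square$
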